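\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Ng}{\mathcal N}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\width}{width}

\begin{document}

\title{Computing Minimal Presentations of 2-Parameter Persistent Homology\\ at the Cost of Linear Algebra on Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm for computing a minimal presentation and the bigraded Betti numbers of 2-parameter persistent homology whose cost per simplex is governed by the dimensions of the homology spaces, rather than those of the chain spaces. For a sparse free chain complex of size $N$, it runs in time $\Ot(Nw^{\omega-1})$. Here $\omega$ is the exponent of matrix multiplication, and $w$ bounds the dimension of homology and the number of generators at any one grade, up to the degree of interest. With randomization, the maximum $w$ is replaced by an average over the input. The best previous general bound is $O(N^\omega)$. The algorithm also applies to multi-critical bifiltrations: for $n$ simplices with $N$ birth grades in total, it takes time $\Ot(Nn^{\omega-1})$, which is nearly linear in the criticality. We deduce polynomially faster exact algorithms for the first homology of function-Rips and degree-Rips bifiltrations of Euclidean data.
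\end{abstract}

\section{Introduction}

\subsection{Bifiltrations, Presentations, and Betti Numbers}
Fix a field $K$. A \emph{bipersistence module} is a $\Z^2$-graded $K[x,y]$-module. In topological data analysis, such modules arise as the homology of a \emph{bifiltration}, i.e., an increasing family $(X_z)_{z\in\Z^2}$ of subcomplexes of a finite simplicial complex \cite{CZ}. A bifiltration is specified by listing the \emph{births} of each simplex, the minimal grades at which it is present. It is \emph{1-critical} if each simplex has one birth, in which case its chain complex is free, and \emph{multi-critical} otherwise.

Most computations with a homology module $M$ begin by finding a \emph{minimal presentation}: a minimal set of generators of $M$, and a minimal generating set of the relations among them. The grades of these generators and relations, and those of the second syzygies, are counted by the \emph{bigraded Betti numbers} $\beta^M_0,\beta^M_1,\beta^M_2$.

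Lesnick and Wright \cite{LW} showed that this takes cubic time and quadratic memory in the rank of the chain complex. They pointed to two directions for improvement: adapting the cohomological methods that make 1-parameter computations fast, and handling multi-critical bifiltrations more efficiently than by treating each birth as an unrelated column. Recently, Dey, Lavrenko, and Mukherjee \cite{DLM} lowered the exponent from $3$ to $\omega$, and showed that this is optimal for dense input.

All of these bounds pay for linear algebra on the chain spaces. The complexes of applications, however, are sparse, and their homology is often far smaller than they are. For example, a Rips complex on $p$ points of $\R^d$ can have order $p^3$ triangles, while its first homology has dimension $O(p)$ \cite{Goff}. In one parameter, cohomological algorithms take advantage of this gap \cite{DFW,BDM}. We show how to do so in two.

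\subsection{Our Contributions}\label{sec:contrib}
Fix a homological degree $i\geq 0$; constants may depend on $i$. Fix also $\omega\in(2,3]$ such that $n\times n$ matrices over $K$ can be multiplied in $O(n^\omega)$ operations; any $\omega>9/4$ will do \cite{OpenAI,Li}. Field operations have unit cost, and $\Ot$ hides factors polylogarithmic in the size of the input.

The input is a chain complex $C=(C_{i+1}\to\cdots\to C_0)$ of free bipersistence modules, given by sparse matrices with respect to finite homogeneous bases. We call the basis elements \emph{cells}. The \emph{size} $|\sigma|$ of a cell is one plus the number of nonzero entries in its boundary, and $N=\sum_\sigma|\sigma|$. For a 1-critical bifiltration, $N$ is proportional to the number of simplices of dimension at most $i+1$. Only the relative order of the coordinates matters, so we assume that the first coordinates of the cells are $1,\dots,m$.

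For a complex $A$ of vector spaces, put $\|A\|=\sum_{j\le i}\dim H_j(A)$. Let $s$ be the largest number of cells of degree at most $i$ having the same grade; we may assume $s\geq1$. Define
\[
\gamma_a=\max_h\|C_{(a,h)}\|,\qquad
\rho=s+\max_{a,h}\|C_{(a,h)}/C_{(a,h-1)}\|,\qquad
w_a=\gamma_{a-1}+\gamma_a+\rho .
\]
Thus $\gamma_a$ measures the homology along one vertical line, and $\rho$ measures how much can happen in a single step. The \emph{weight} of a cell $\sigma$ with first coordinate $a$ is $w(\sigma)=w_a$. The largest weight $w$ satisfies $w\le 4\max_z\|C_z\|+s$.

\begin{theorem}\label{thm:main}
A minimal presentation of $M=H_i(C)$, together with $\beta_0^M$, $\beta_1^M$, and $\beta_2^M$, can be computed
\begin{itemize}
\item[(a)] deterministically, in $\Ot(Nw^{\omega-1})$ time and $\Ot(Nw)$ memory;
\item[(b)] by a randomized algorithm which is always correct, in expected time and memory
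\[
\Ot\Big(\sum_\sigma|\sigma|\,w(\sigma)^{\omega-1}\Big)\qquad\text{and}\qquad \Ot\Big(\sum_\sigma|\sigma|\,w(\sigma)\Big).
\]
\end{itemize}
Neither algorithm needs to know the weights. From the data that either one leaves in memory, a matrix for any structure map $M_z\to M_{z'}$ can be computed in time $\Ot(w^\omega)$.
\end{theorem}

Since $w=O(N)$, the bound (a) is never worse than $\Ot(N^\omega)$, and it is polynomially better whenever $w\le N^{1-\epsilon}$. The bound (b) is nearly linear as soon as $w(\sigma)^{\omega-1}$ is polylogarithmic on average. The distinction matters for Rips bifiltrations, where the homology is necessarily large at small scales, but most simplices appear at large ones. The memory bound in (a) is optimal up to logarithmic factors, because every minimal presentation may have $\Omega(Nw)$ nonzero entries (Proposition~\ref{prop:lower}).

\paragraph{Multi-Critical Bifiltrations}
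A multi-critical bifiltration may have many more births than simplices, but the dimension of its homology is bounded by the number of simplices. This leads to the following result, which addresses the second direction raised in \cite{LW}.

\begin{theorem}\label{thm:multi}
Let $X$ be a bifiltration of dimension at most $i+1$ with $N$ births. Suppose that the simplicial chain complex of each $X_z$ satisfies $\|X_z\|\le w$, and that for each $h$, at most $w$ simplices of dimension at most $i$ have a birth with second coordinate $h$. Then a minimal presentation and the bigraded Betti numbers of $H_i(X)$ can be computed deterministically in time $\Ot(Nw^{\omega-1})$.
\end{theorem}

One can always take $w$ to be the number of simplices of dimension at most $i$. In particular, if there are $n$ simplices with at most $k$ births each, the time is $\Ot(kn^\omega)$, where the previous bound was $O(k^\omega n^\omega)$ \cite{CSV,DLM}.

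\paragraph{Rips Bifiltrations}
For the two standard Rips bifiltrations of a point cloud, whose definitions we recall in Section~\ref{sec:rips}, we obtain the following.

\begin{corollary}\label{cor:rips}
Fix $d$, and let $P\subset\R^d$ consist of $p$ points with distinct pairwise distances. A minimal presentation of first homology can be computed
\begin{itemize}
\item[(a)] in time $\Ot(p^{\omega+1})$, for the function-Rips bifiltration of any function on $P$;
\item[(b)] in time $\Ot(p^{\omega+2})$, for the degree-Rips bifiltration of $P$.
\end{itemize}
If the points and the function values in (a) are independent and uniform in $[0,1]^d$ and $[0,1]$, then with high probability over the data the expected time is $\Ot(p^\omega)$, after $O(p^3)$ preprocessing.
\end{corollary}

The proof first discards redundant triangles. On the same reduced complexes, the bound of \cite{DLM} is $O(p^{2\omega})$ for (a) and $O(p^{3\omega})$ for (b).

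\paragraph{The Approach}
We recursively subdivide the first coordinate axis. For each interval of the subdivision, everything to its left is replaced by a small complex of 1-parameter modules. This complex has few generators, since it retains only the part of the homology that the cells of the interval can affect. Its pointwise dimension is also small: it grows at each level of the recursion only by the dimension of one relative homology module. The leaves of the recursion find the generators and relations, and a return pass writes the relations in terms of the generators. We never compute a basis of the module of cycles of $C$.

\subsection{Other Related Work}
The algorithm of \cite{LW} has been improved substantially in practice \cite{FK,KR,BLL}; in particular, Bauer, Lenzen, and Lesnick \cite{BLL} developed a cohomological variant. The worst-case bounds of these algorithms are cubic. In degree zero, Morozov and Scoccola \cite{MS} compute the bigraded Betti numbers in log-linear time and a minimal presentation in quadratic time. Structures for querying the rank invariant or the fibered barcode appear in \cite{BLO,LWq}.

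Multi-critical input can be converted to free input following Chach\'olski, Scolamiero, and Vaccarino \cite{CSV}, or Bauer, Dey, Kerber, Russold, and S\"ols \cite{BDKRS}. The conversion in Section~\ref{sec:multi} is a variant of the logarithmic-path construction of the latter authors. Reductions of the degree-Rips bifiltration itself are given in \cite{DR}.

Several of our tools adapt known ideas. Shrinking an instance to the part relevant to a batch of updates is the strategy of Eppstein's offline algorithm for dynamic spanning trees \cite{Eppstein}. Proposition~\ref{prop:compress} is a relative form of the annotation method \cite{DFW,BDM}. The removal of triangles in Section~\ref{sec:rips} follows the 1-parameter construction of Koyama, M\'emoli, Robins, and Turner \cite{KMRT}.

\subsection{Outline}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:linalg} develops linear algebra for 1-parameter modules of small pointwise dimension, and Section~\ref{sec:models} applies it to chain complexes. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:apps} proves Theorem~\ref{thm:multi} and Corollary~\ref{cor:rips}. Section~\ref{sec:disc} discusses limitations and open problems.

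\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Terminology}
We call the second coordinate of a grade its \emph{height}. Without further qualification, a \emph{module} is a finitely generated $K[y]$-module graded by height. Elements are always homogeneous. A \emph{combination} of elements is a homogeneous $K[y]$-linear combination, and $\gen\Gamma$ is the submodule generated by a list $\Gamma$.

The $a^{\mathrm{th}}$ \emph{column} of a bipersistence module $M$ is the module $M^a=\bigoplus_hM_{(a,h)}$. Multiplication by $x$ is a morphism $M^{a-1}\to M^a$. The column $C^a$ of our input is the free complex on the cells with first coordinate at most $a$, so $0=C^0\subset C^1\subset\dots\subset C^m$.

For complexes of vector spaces $B\subset A$, the long exact sequence gives
\begin{equation}\label{eq:les}
\|A\|\le\|B\|+\|A/B\|,\qquad \|A/B\|\le\|A\|+\|B\|.
\end{equation}

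\subsection{Modules in Barcode Form}
Every module is a direct sum of interval modules, or \emph{bars}, supported on intervals $[h,h')$ with $h'\le\infty$. We say that such a bar \emph{begins} at $h$ and \emph{ends} at $h'$. A module is in \emph{barcode form} if it is given as such a sum. An element is then stored by its coordinates on the bars containing its height, so multiplication by a power of $y$ just deletes coordinates. A morphism is stored by its values on the generators of the bars.

The \emph{width} of $V$ is $\max_h\dim V_h$. A \emph{$(t,w)$-module} is a module in barcode form with at most $t$ bars and width at most $w$. Since $K[y]$ is a principal ideal domain, passing to a submodule or a quotient increases neither the number of bars nor the width. In Sections~\ref{sec:linalg} and~\ref{sec:models}, $t$ and $w$ denote arbitrary bounds of this kind.

\subsection{Dense Computations}\label{sec:dense}
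We use the following form of the Bruhat decomposition \cite{DPS}: given a matrix $A$ with at most $n$ rows and columns, one can compute in time $O(n^\omega)$ invertible upper triangular matrices $U,U'$ such that $UAU'$ has at most one nonzero entry in each row and column. The nonzero columns of $UAU'$ correspond to the columns of $A$ which are not in the span of earlier columns.

If $A$ represents a morphism of free modules, with both bases sorted by height, then $U$ and $U'$ represent graded automorphisms, so this is a graded Smith normal form. Hence, for modules with presentations of size $O(n)$, the standard constructions take time $O(n^\omega)$. These include barcode forms, kernels, images, cokernels, and images or preimages of $n$ elements.

\section{Linear Algebra for Modules of Small Width}\label{sec:linalg}
We reduce computations with $(t,w)$-modules to $O(t/w)$ dense computations of size $O(w)$. Throughout, we may assume $w=O(t)$.

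Integers $h_0<\dots<h_k$ determine \emph{windows} $W_l=[h_{l-1},h_l]$; consecutive windows share an endpoint. We regard the restriction $V|W_l$ as a module by extending it by zero below $W_l$ and constantly above. We always choose $h_0$ below, and $h_k$ above, all heights that occur in the problem.

Given a bounded number of $(t,w)$-modules, there are $k=O(t/w)$ windows on each of which they have $O(w)$ bars. Indeed, at most $w$ bars of each module contain a given height, so it suffices to close a window as soon as $w$ new bars have begun in it. Restricting a morphism to a window takes time $\Ot(w^2)$. The next result goes in the other direction.

\begin{proposition}[Gluing]\label{prop:glue}
Suppose $V$ is given by barcode forms of its restrictions to $k$ windows, each with $O(w)$ bars, and by the matrices identifying the two bases at each shared endpoint. In time $\Ot(kw^\omega)$, we can compute a barcode form of $V$, with isomorphisms from its restrictions to the given ones.
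\end{proposition}

\begin{proof}
Recursively treat the lower and the upper half of the windows, and let $h$ be the height they share. Sort the lower bars containing $h$ by where they begin, and the upper bars containing $h$ by where they end. Let $A$ be the matrix from the first basis of $V_h$ to the second, and compute $UAU'$ as in Section~\ref{sec:dense}.

The matrix $U'$ extends to an automorphism of the lower half: it modifies each bar only by bars that begin no later, and none of these ends within the lower half. Likewise $U$ extends to an automorphism of the upper half, where all the bars involved begin at $h$ and each is modified only by bars that end no later. After applying these automorphisms and rescaling, the identification at $h$ is a bijection of bases, so the bars concatenate. Updating the stored isomorphisms takes one product of size $O(w)$ per window, and there are $O(\log k)$ levels of recursion.
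\end{proof}

\begin{proposition}\label{prop:ops}
For $(t,w)$-modules and lists of $O(t)$ elements, each of the following takes $\Ot(tw^{\omega-1})$ time and $\Ot(tw)$ memory. Modules are returned in barcode form, with their canonical maps.
\begin{itemize}
\item[(a)] Evaluating a morphism on a list, or finding preimages of a list of elements of its image. In particular, composing morphisms and inverting isomorphisms.
\item[(b)] Computing the kernel or cokernel of a morphism.
\item[(c)] Computing the submodule $\gen\Gamma$ generated by a list.
\item[(d)] Writing each member of a list in $\gen\Gamma$ as a combination of $O(w)$ members of $\Gamma$.
\item[(e)] Computing a morphism from its values on a generating list $\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $O(t/w)$ windows as above, and assign each element of height in $(h_{l-1},h_l]$ to $W_l$. Within a window, we process elements in groups of at most $w$, at cost $\Ot(w^\omega)$ per group. There are $O(t/w)$ groups in all. This proves (a). Kernels and cokernels commute with restriction, so (b) follows from Proposition~\ref{prop:glue}.

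For the rest, let $V$ be the module containing $\Gamma$. We successively construct sublists $\Gamma_l\subset\Gamma$ of length $O(w)$ that generate $\gen\Gamma|W_l$, where members of lower height are first multiplied by a power of $y$ to bring them to height $h_{l-1}$. Start with a sublist of $\Gamma_{l-1}$ giving a basis of $\gen\Gamma$ at height $h_{l-1}$. Add the members of $\Gamma$ assigned to $W_l$, one group at a time. After each group, form the matrix whose columns are the relations of $V|W_l$ and the current elements, sorted by height, and discard the elements lying in the span of earlier columns. This preserves the generated submodule. It leaves $O(w)$ elements, since the matrix has $O(w)$ rows.

With the lists $\Gamma_l$ in hand, (c), (d), and (e) are dense problems within the windows. For (c) we finish with Proposition~\ref{prop:glue}.
\end{proof}

We also need to form quotients of a free module whose width is not small. This is where sparsity is used.

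\begin{proposition}[Sparse Quotients]\label{prop:sparse}
Let $E$ be a $(t,w)$-module, let $G$ be free with a basis of at most $t$ elements, and let $R$ be a list of at most $t$ elements of $E\oplus G$, with at most $t$ nonzero $G$-coordinates in total. Suppose that the basis elements of $G$ and the members of $R$ have pairwise distinct heights, and that $V=(E\oplus G)/\gen R$ has width at most $w$. Then in $\Ot(tw^{\omega-1})$ time and $\Ot(tw)$ memory, we can compute $V$ in barcode form, the map $E\to V$, and the images of the basis of $G$.
\end{proposition}

\begin{proof}
Choose $O(t/w)$ windows, each meeting $O(w)$ bars of $E$ and having $O(w)$ basis elements and members of $R$ assigned to it. We process them in increasing order.

The module $V|W_l$ has a presentation of size $O(w)$. Its generators are a basis of $V_{h_{l-1}}$ and the generators of $E$ and $G$ with heights in $(h_{l-1},h_l]$. Its relations come from the members of $R$ in this range and the bars of $E$ ending there. To write them down, we need the classes in $V_{h_{l-1}}$ of the older generators they involve. For generators of $E$, these are known from the preceding window.

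It remains to supply the classes of older generators of $G$. Each nonzero $G$-coordinate in $R$ makes at most one \emph{request}, to carry a vector from $V_{h_k}$ to $V_{h_{l-1}}$, where the generator is assigned to $W_k$ and the relation to $W_l$. In advance, split $[k,l-1]$ into $O(\log t)$ dyadic intervals. After finishing $W_q$, consider each dyadic interval $[q',q]$, in increasing order of length. Compute the matrix of $V_{h_{q'}}\to V_{h_q}$, from $V|W_q$ or as the product of the matrices of the two halves. Apply it, in groups of $w$, to all requests routed through $[q',q]$; their vectors have already reached $h_{q'}$. There are $O(t/w)$ dyadic intervals and $O(t\log t)$ steps of requests, so the total cost is $\Ot(tw^{\omega-1})$.

Assembling the relations costs $O(w)$ per request. Finally, apply Proposition~\ref{prop:glue}.
\end{proof}

\begin{remark}
The width of $V$ need not be known in advance. We guess $w$, and restart with twice the guess whenever a larger dimension is encountered. In Proposition~\ref{prop:ops}, the widths can be read from the input.
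\end{remark}

\section{Small Models of Chain Complexes}\label{sec:models}
A \emph{model} is a chain complex $E$ of modules in barcode form, concentrated in degrees $0,\dots,i$. Its \emph{size} is its total number of bars, and its \emph{width} is the largest width of a term. An \emph{equivalence} is a chain map inducing isomorphisms on $H_j$ for all $j\le i$.

Let $F$ be a complex of free modules in degrees $0,\dots,i+1$, with a basis of cells and with size defined as in Section~\ref{sec:contrib}. We assume that its cells are totally ordered, compatibly with height, so that each initial segment spans a complex of vector spaces. The \emph{width} of $F$ is the largest value of $\|\cdot\|$ on an initial segment. Thus the width of $F$ measures only its homology.

We write $E\cup F$ for a complex with terms $E_j\oplus F_j$ which has $E$ as a subcomplex and $F$ as the quotient. It is specified by the \emph{attaching elements} $\pi(\sigma)\in E$ in the formula
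\[
\partial\sigma=\pi(\sigma)+\partial_F\sigma .
\]
In this section, all given models and free complexes have size at most $t$ and width at most $w$. Each construction takes $\Ot(tw^{\omega-1})$ time and $\Ot(tw)$ memory, as it consists of a bounded number of calls to Propositions~\ref{prop:ops} and~\ref{prop:sparse} and $O(t)$ operations on vectors of length $O(w)$.

\begin{proposition}[Compression]\label{prop:compress}
Given $E\cup F$, we can compute a model $D$ and an equivalence $\varphi:E\cup F\to D$, represented by its restriction to $E$ and its values on the cells. The model $D$ has size at most $2t$, and
\[
\width D\le\width E+\width F .
\]
\end{proposition}

\begin{proof}
Call a cell \emph{negative} if its boundary in $F$ is not in the span of the boundaries of earlier cells. Let $\Ng_j\subset F_j$ be generated by the negative cells of degree $j$. Define
\[
D_j=(E_j\oplus F_j)/(\Ng_j+\partial\Ng_{j+1})\quad(j<i),\qquad
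D_i=(E_i\oplus F_i)/(\Ng_i+\partial F_{i+1}),
\]
and let $\varphi$ be the quotient map.

The map $\partial_F$, and hence $\partial$, is injective on each $\Ng_j$. So the subcomplex with terms $\Ng_j+\partial\Ng_{j+1}$ for $j<i$ and $\Ng_i$ in degree $i$ is acyclic. We obtain $D$ by dividing by this subcomplex, and then by the term of degree $i+1$ and its boundary. Neither step changes $H_j$ for $j\le i$, so $\varphi$ is an equivalence.

On each initial segment of $F$, the negative cells span a complement to the cycles. Therefore the cokernel of $E_j\to D_j$ is $H_j(F)$, and the same holds with $F$ replaced by any initial segment. This gives the bound on the width. The bound on the size is clear.

To compute $D$, we first separate the heights. Move the $k^{\mathrm{th}}$ cell from its height $h$ to height $(t+1)h+k$, and multiply the endpoints of the bars of $E$ by $t+1$. The width bound still holds, by the preceding paragraph. The original objects are recovered at the heights $(t+1)h+t$, which amounts to rounding endpoints and deleting empty bars.

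We find the negative cells by induction on the degree, starting from $\Ng_0=0$. Given $\Ng_j$ with $j<i$, apply Proposition~\ref{prop:sparse} to $H_j(F)=(F_j/\Ng_j)/\partial_FF_{j+1}$. A cell of degree $j+1$ is negative exactly when a bar of this module ends at its height. A further application in each degree, with $G=F_j/\Ng_j$, gives $D_j$ and $\varphi$. Finally, the differential of $D$ sends $\varphi(v)$ to $\varphi(\partial v)$ for each cell or generator $v$ of $E\cup F$, so Proposition~\ref{prop:ops}(e) computes it.
\end{proof}

Compression controls the width. The next construction controls the size.

\begin{proposition}[Restriction]\label{prop:restrict}
Given $E\cup F$, where $F$ has $n$ cells, we can compute a subcomplex $E'\subset E$ of size at most $(i+1)n$ which contains all attaching elements, and such that $H_j(E')\to H_j(E)$ is injective for every $j$.
\end{proposition}

\begin{proof}
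Let $A_j\subset E_j$ be generated by the attaching elements of the cells of degree $j+1$. Since $\partial\pi(\sigma)=-\pi(\partial_F\sigma)$, these form a subcomplex. Put $E'_0=A_0$. Given $E'_j$ with $j<i$, compute $E'_j\cap\partial E_{j+1}$ as the kernel of $E'_j\to E_j/\partial E_{j+1}$. Choose a preimage in $E_{j+1}$ of the generator of each of its bars, and let $E'_{j+1}$ be generated by these preimages and $A_{j+1}$.

Then $E'$ is a subcomplex, and an element of $E'$ which bounds in $E$ also bounds in $E'$. The intersection has no more bars than $E'_j$. So by induction, the number of bars of $E'_j$ is at most the number of cells of degree at most $j+1$. Proposition~\ref{prop:ops} carries out each step, and expresses the differential and the attaching elements in $E'$.
\end{proof}

We will obtain different models of the same complex, and must pass between their homology modules without writing down cycles.

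\begin{proposition}[Comparison]\label{prop:compare}
Let $Q=E\cup F$. Given chain maps $\varphi:Q\to A$ and $\psi:Q\to B$ to models, with $\varphi$ an equivalence, we can compute $H_i(\psi)H_i(\varphi)^{-1}:H_i(A)\to H_i(B)$.
\end{proposition}

\begin{proof}
Let $Y$ be the complex with $Y_j=A_j\oplus B_j\oplus Q_{j-1}$ and
\[
\partial(a,b,q)=(\partial a+\varphi q,\ \partial b-\psi q,\ -\partial q).
\]
The quotient $Y/B$ is the mapping cone of $\varphi$. Its homology vanishes in degrees $i$ and $i+1$, because $\varphi$ is an equivalence and $A_{i+1}=0$. Hence $H_i(B)\to H_i(Y)$ is an isomorphism. For a cycle $q$, the elements $\varphi q$ and $\psi q$ are homologous in $Y$. So the desired map is the composite $H_i(A)\to H_i(Y)\cong H_i(B)$.

To compute it, discard $Y_{i+2}$, and then divide by the copy of $E_i$ in $Y_{i+1}$ and by its boundary. This does not change $H_i$. The result has the form $E''\cup F''$, where $E''$ is a model of size at most $3t$ and width at most $3w$, and $F''$ consists of the cells of $F$ of degree at most $i$, shifted up by one degree. The width of $F''$ is at most $w$. Compress this complex, compute the maps on $H_i$ induced from $A$ and from $B$, and compose the first with the inverse of the second.
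\end{proof}

\section{Computing a Minimal Presentation}\label{sec:main}
For $0\le a\le b\le m$, let $F^{ab}=C^b/C^a$. Order its cells by height, then by first coordinate, then by degree. Initial segments are then closed under the boundary map.

\begin{proposition}\label{prop:width}
The width of $F^{ab}$ is at most $\gamma_a+\gamma_b+2\rho$.
\end{proposition}

\begin{proof}
Consider an initial segment whose last cell has grade $(u,h)$, and put $R^v=C_{(v,h)}/C_{(v,h-1)}$. The segment has a filtration with three quotients: $C_{(b,h-1)}/C_{(a,h-1)}$, then $R^{u-1}/R^a$, and then a complex spanned by cells of grade $(u,h)$. By \eqref{eq:les}, these contribute at most $\gamma_a+\gamma_b$, $2(\rho-s)$, and $s$, respectively.
\end{proof}

\subsection{The Recursion Tree}\label{sec:tree}
We let $(a,b]$ stand for the columns $a+1,\dots,b$. For such an interval $I$, let $t_I$ be the total size of the cells with first coordinate in $I$.

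To subdivide $I=(a,b]$, list these cells by first coordinate, repeating each cell $\sigma$ exactly $|\sigma|$ times. Delete the first and last $\lfloor t_I/4\rfloor$ entries and choose a remaining entry. The deterministic algorithm chooses arbitrarily, and the randomized algorithm chooses uniformly at random. The first coordinate $c$ of this entry is the \emph{pivot} of $I$. Cut $I$ at $c-1$ and then at $c$, omitting any cut at an endpoint. Then recursively subdivide $(a,c-1]$ and $(c,b]$, if they are nonempty.

Starting from $(0,m]$, this produces a binary tree of intervals whose leaves are the single columns. Each column is a pivot exactly once. Each recursive call has size at most $3t_I/4$, so the depth is $O(\log N)$.

\subsection{The Downward Pass}\label{sec:down}
For each node $\nu=(a,b]$ we construct a model $E^\nu$ and a complex $Q^\nu=E^\nu\cup F^{ab}$. At the root, $E^\nu=0$ and $Q^\nu=C^m$. If $\nu$ has children $\lambda=(a,c]$ and $\mu=(c,b]$, we proceed in four steps.
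\begin{itemize}
\item[1.] Apply Proposition~\ref{prop:restrict} to $E^\nu\cup F^{ac}$, obtaining $E^\lambda\subset E^\nu$ and $Q^\lambda$.
\item[2.] Apply Proposition~\ref{prop:compress}, obtaining an equivalence $\varphi:E^\nu\cup F^{ac}\to D^\nu$.
\item[3.] Form $D^\nu\cup F^{cb}$. The attaching element of a cell is the image under $\varphi$ of the part of its boundary lying in $E^\nu\cup F^{ac}$.
\item[4.] Apply Proposition~\ref{prop:restrict} to $D^\nu\cup F^{cb}$, obtaining $E^\mu\subset D^\nu$ and $Q^\mu$.
\end{itemize}
By the five lemma, $\varphi$ extends by the identity on cells to equivalences
\begin{equation}\label{eq:ext}
E^\nu\cup F^{au}\to D^\nu\cup F^{cu}\qquad(c\le u\le b).
\end{equation}

For $a\le u\le b$, put $M^{\nu,u}=H_i(E^\nu\cup F^{au})$. At the root this is $M^u$. The algorithm computes only three of these modules:
\[
S^\nu=M^{\nu,a},\qquad U^\nu=M^{\nu,c},\qquad T^\nu=M^{\nu,b}.
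\]
They are represented by the homology of $E^\nu$, of $D^\nu$, and of a compression of $Q^\nu$, respectively. The module $U^\nu$ is defined only at internal nodes. We compute $T^\nu$, and maps into it, only if $b<m$ or $\nu$ is a leaf.

Let $B^a\to\dots\to B^b$ be a sequence of modules. We call a sequence of submodules $A^u\subset B^u$, preserved by the maps, \emph{tight} if each induced map $B^{u-1}/A^{u-1}\to B^u/A^u$ is an isomorphism. A composite of tight inclusions is tight. By the snake lemma, a tight inclusion identifies the kernel and cokernel of $A^{u-1}\to A^u$ with those of $B^{u-1}\to B^u$. It also exhibits $B^u$ as the pushout of $B^a\leftarrow A^a\to A^u$.

\begin{proposition}\label{prop:tight}
The natural maps $M^{\lambda,u}\to M^{\nu,u}$ for $a\le u\le c$, and $M^{\mu,u}\to M^{\nu,u}$ for $c\le u\le b$, are tight inclusions. Hence at every node, $M^{\nu,u}\subset M^u$ is a tight inclusion.
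\end{proposition}

\begin{proof}
The quotient of $E^\nu\cup F^{au}$ by $E^\lambda\cup F^{au}$ is $E^\nu/E^\lambda$, independently of $u$. The connecting maps of this pair factor through those of the pair $(E^\nu,E^\lambda)$, which vanish by Proposition~\ref{prop:restrict}. So we have exact sequences
\[
0\to M^{\lambda,u}\to M^{\nu,u}\to H_i(E^\nu/E^\lambda)\to0,
\]
natural in $u$. This proves the first claim. The second follows in the same way from $E^\mu\subset D^\nu$ and \eqref{eq:ext}.
\end{proof}

From now on we regard all these modules as submodules of columns of $M$. At an internal node we compute the inclusions
\begin{equation}\label{eq:maps}
S^\lambda\to S^\nu,\qquad T^\lambda\to U^\nu,\qquad S^\mu\to U^\nu,\qquad T^\mu\to T^\nu,
\end{equation}
and the maps $S^\nu\to U^\nu\to T^\nu$ given by powers of $x$, as follows.

The maps out of $S^\lambda$, $S^\mu$, and $S^\nu$ are induced by known maps of models. For $T^\lambda\to U^\nu$, apply Proposition~\ref{prop:compare} to the compression of $Q^\lambda$ and the restriction of $\varphi$ to $Q^\lambda$. For the maps into $T^\nu$, first compress $D^\nu\cup F^{cb}$ to a model $D'$. This gives $U^\nu\to H_i(D')$ directly. Proposition~\ref{prop:compare} applied to $Q^\mu$ gives $T^\mu\to H_i(D')$. Applied to $Q^\nu$, which maps to $D'$ by an equivalence through \eqref{eq:ext}, it gives the identification $H_i(D')\to T^\nu$.

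\subsection{Generators and Relations}\label{sec:leaves}
At a leaf $\nu=(a-1,a]$, the compression of $Q^\nu$ gives the map $x:S^\nu\to T^\nu$. By Proposition~\ref{prop:tight}, its kernel and cokernel are those of $x:M^{a-1}\to M^a$. Compute both in barcode form, and record the following.
\begin{itemize}
\item For each bar $[h,h')$ of the cokernel, lift its generator to $g\in T^\nu_h$. Record $g$ as a generator of $M$, of grade $(a,h)$.
\item If moreover $h'<\infty$, find $v\in S^\nu_{h'}$ with $xv=y^{h'-h}g$. Record the relation $y^{h'-h}g-xv$, of grade $(a,h')$.
\item For each bar $[h,h')$ of the kernel, with generator $v\in S^\nu_h$, record the relation $xv$, of grade $(a,h)$.
\end{itemize}
We call the elements $v\in M^{a-1}$ \emph{pending}. To obtain actual relations, they must be written in terms of the generators recorded in earlier columns. The following is a form of the usual Koszul description of the Betti numbers.

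\begin{proposition}\label{prop:minimal}
Such expressions exist, and any choice of them gives a minimal presentation of $M$. Moreover, $\beta_2^M(a,h)$ is the number of bars of $\ker(x:M^{a-1}\to M^a)$ that end at $h$.
\end{proposition}

\begin{proof}
Note that $M^a=0$ for $a\le0$, and that $x:M^{a-1}\to M^a$ is an isomorphism for $a>m$. The generators recorded in column $a$ form a basis of $M^a/(xM^{a-1}+yM^a)$. By the graded Nakayama lemma, they minimally generate $M$ as $a$ varies. In particular, the expressions exist.

Let $P$ be the free bipersistence module on these generators, and let $L=\ker(P\to M)$. Write $P^a=xP^{a-1}\oplus G$, where $G$ is the free $K[y]$-module on the generators of column $a$. Then
\[
J:=L^a/xL^{a-1}\cong\ker(M^{a-1}\oplus G\to M^a),
\]
and projection to $G$ gives an exact sequence
\[
0\to\ker x\to J\to\ker(G\to\coker x)\to0 .
\]
The last term is free on the elements $y^{h'-h}g$, so the sequence splits. The relations of the first kind lift this basis, and those of the second kind minimally generate $\ker x$. Together they therefore give a basis of $J/yJ=L^a/(xL^{a-1}+yL^a)$. By Nakayama's lemma again, the recorded relations minimally generate $L$.

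Finally, the Koszul complex shows that $\beta_2^M(a,h)$ is the dimension of the subspace of $M_{(a-1,h-1)}$ killed by both $x$ and $y$. This is the stated number of bars.
\end{proof}

\subsection{The Upward Pass}
Let $\Gamma^\nu$ be the list of generators recorded at the leaves below $\nu=(a,b]$. Working up the tree, we compute at each node:
\begin{itemize}
\item[(i)] for each pending element $v\in M^{u-1}$ with $a<u\le b$, an expression
\[
v=x^{u-1-a}v^\nu+(\text{a $K[x,y]$-combination of $\Gamma^\nu$}),\qquad v^\nu\in S^\nu;
\]
\item[(ii)] if $b<m$, the images of $\Gamma^\nu$ in $T^\nu$.
\end{itemize}
At a leaf, take $v^\nu=v$. At an internal node, (ii) is obtained by evaluating the maps of Section~\ref{sec:down}. For a pending element below $\lambda$, let $v^\nu$ be the image of $v^\lambda$ under $S^\lambda\to S^\nu$.

For a pending element below $\mu$, map $v^\mu$ into $U^\nu$. By tightness, the generators recorded in a column $u\in(a,c]$ generate the cokernel of $M^{\nu,u-1}\to M^{\nu,u}$. Hence $U^\nu$ is generated by the images of $\Gamma^\lambda$ and of the generators of the bars of $S^\nu$, all of which are known. Apply Proposition~\ref{prop:ops}(d) to this list, for all these pending elements at once. The terms coming from $S^\nu$ define $v^\nu$, and the terms coming from $\Gamma^\lambda$ are appended to the expression for $v$.

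At the root, $S^\nu=0$, so (i) gives the expressions required by Proposition~\ref{prop:minimal}.

\subsection{Computational Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have shown that the output is correct for any choice of pivots. We bound the cost at a node $\nu$.

By Proposition~\ref{prop:restrict}, $E^\nu$ has size $O(t_\nu)$, and so does every model formed at $\nu$. Applying this at the leaves shows that there are $O(t_\nu)$ generators and pending elements below $\nu$.

For each interval $I$ at which a pivot was chosen, let $c(I)$ be that pivot. Let $\bar w_\nu$ be the maximum of $w_{c(I)}$ over such intervals $I\supseteq\nu$. Every endpoint of $\nu$, of its children, or of its ancestors is $0$, $m$, or one of the numbers $c(I)-1$ and $c(I)$. A complex $F^{am}$ is compressed only at the last leaf, where $m$ is itself one of the $c(I)$. So by Proposition~\ref{prop:width}, each free complex used in a compression or comparison at $\nu$, or in a compression at an ancestor, has width $O(\bar w_\nu)$. (Restriction does not depend on the width of the free complex.) Passing to a child increases the width of the model by at most one such amount. Hence all models at $\nu$ have width $O(\bar w_\nu\log N)$.

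The two passes make a bounded number of calls at $\nu$ to the procedures of Sections~\ref{sec:linalg} and~\ref{sec:models}, and step 3 takes $O(t_\nu)$ vector operations. So $\nu$ costs $\Ot(t_\nu\bar w_\nu^{\,\omega-1})$ time and $\Ot(t_\nu\bar w_\nu)$ memory, including the terms it appends to the output. The sizes $t_\nu$ sum to at most $N$ on each level of the tree, which proves (a).

For (b), let $e\in\{1,\omega-1\}$. Charge each node to an interval attaining the maximum in $\bar w_\nu$. This gives
\[
\sum_\nu t_\nu\bar w_\nu^{\,e}\le\sum_I w_{c(I)}^e\sum_{\nu\subseteq I}t_\nu=O(\log N)\sum_It_I\,w_{c(I)}^e .
\]
The pivot of $I$ is drawn uniformly from at least half of the $t_I$ entries of its list. So, conditionally on $I$, the expectation of $t_Iw_{c(I)}^e$ is at most $2\sum|\sigma|w(\sigma)^e$, summed over the cells with first coordinate in $I$. The intervals at one depth of the recursion are disjoint, and (b) follows.

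It remains to describe the queries. We keep the modules $S^\nu,U^\nu,T^\nu$ and the maps between them, with an interval tree for each barcode. Let $\nu=(a,b]$ be cut at $c$, and let $a<u\le b$. By tightness, $M^{\nu,u}$ is the pushout of
\[
S^\nu\leftarrow S^\lambda\to M^{\lambda,u}\quad\text{if }u\le c,\qquad\qquad
U^\nu\leftarrow S^\mu\to M^{\mu,u}\quad\text{if }u>c.
\]
At the leaf $(u-1,u]$ it is $T^\nu$. Pushouts are formed height by height, so this presents $M_{(u,h)}$ using $O(\log N)$ stored maps, evaluated at height $h$. The presentation is natural in $h$, which gives multiplication by powers of $y$.

The same recursion, with the maps \eqref{eq:maps}, computes $S^\nu\to M^{\nu,u}$, and also $M^{\nu,u}\to T^\nu$ when $b<m$. It likewise computes $M^{\nu,u}\to U^\nu$ for $u\le c$, and $U^\nu\to M^{\nu,u}$ for $u>c$. For $u<u'$, the map $M^{\nu,u}\to M^{\nu,u'}$ is induced from a child if $u$ and $u'$ lie in the same child, and otherwise factors through $U^\nu$. In all, a query takes $O(\log N)$ operations on matrices of size $\Ot(w)$.
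\end{proof}

\subsection{The Size of the Output}

\begin{proposition}\label{prop:lower}
Let $i=0$. For all $k,l\ge1$, there is a complex with $N=O(kl)$ and $w=O(k)$ such that every minimal presentation of its homology has at least $lk^2/2$ nonzero entries.
\end{proposition}

\begin{proof}
For $1\le j\le k$, take cells $e_j$ and $f_j$ of degree $0$, with grades $(j,k+1-j)$ and $(k,k)$. Put $f_0=0$. For each $j$, take four cells of degree $1$, with the following boundaries and grades:
\[
f_j-f_{j-1}-e_j\ \text{ at }(k,k);\qquad f_j\ \text{ at }z_j=(k+j,\,2k+1-j);
\]
\[
e_j\ \text{ at }(2k+1,\,k+1-j);\qquad e_j\ \text{ at }(j,\,2k+1).
\]
The homology is generated by the $e_j$ and supported in $[1,2k]^2$. It is one-dimensional at the grade of each $e_j$, so its minimal generators are unique up to scalars. The relations among them at $z_j$ are spanned by the one with coefficients $e_1+\dots+e_j$, and there are none at lower grades. So each minimal presentation has a column of grade $z_j$ with $j$ nonzero entries.

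Now take the direct sum of $l$ copies, translated by multiples of $(2k,2k)$. Their homology modules have disjoint supports. Hence $w=O(k)$, the generators remain unique up to scalars, and the same argument applies to the rows belonging to each copy.
\end{proof}

\section{Multi-Critical and Rips Bifiltrations}\label{sec:apps}

\subsection{Multi-Critical Bifiltrations}\label{sec:multi}
Following the idea of \cite{BDKRS}, we replace each simplex by a contractible family of copies in which boundaries stay short. We give the construction in full, since we also need to count the cells of a common grade.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let the first coordinates of the births be $1,\dots,m$, and choose $k$ minimal with $m<2^k$. For a simplex $\sigma$, let $h_\sigma(u)$ be the least $h$ with $\sigma\in X_{(u,h)}$, or $\infty$ if there is none. This function of $u$ is non-increasing.

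To each dyadic interval $[l,r]\subset[0,2^k]$ of length at least $2$, associate the triangle $\{l,(l+r)/2,r\}$. Let $\Delta_\sigma$ be the simplicial complex generated by the triangles of those intervals whose interior contains the first coordinate of a birth of $\sigma$ or of a coface of $\sigma$. Each such coordinate is a vertex of $\Delta_\sigma$, and $\Delta_\sigma\subset\Delta_{\sigma'}$ whenever $\sigma'$ is a face of $\sigma$.

Let $C$ have a cell $\sigma\otimes\tau$, of grade $(\max\tau,\,h_\sigma(\min\tau))$, for each $\tau\in\Delta_\sigma$ for which this grade is finite. Give it the tensor product differential. Grades do not increase on passing to faces, so $C$ is a free bigraded complex. Its cells have bounded size. Each birth contributes $O(\log N)$ triangles to boundedly many $\Delta_\sigma$, so $C$ has size $O(N\log N)$.

Map $C$ to the chain complex of $X$ by sending $\sigma\otimes\tau$ to $\sigma$ if $\tau$ is a vertex, and to $0$ otherwise. We claim that this is a quasi-isomorphism at each grade $(a,h)$. The cell $\sigma\otimes\tau$ is present there exactly when all vertices of $\tau$ lie in the interval $J=\{u\le a\mid h_\sigma(u)\le h\}$. Moreover, $J$ contains a vertex of $\Delta_\sigma$ exactly when $\sigma\in X_{(a,h)}$. Filtering by $\dim\sigma$, it thus suffices to show that the full subcomplex of $\Delta_\sigma$ on $J$ is empty or contractible.

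Build $\Delta_\sigma$ from the edge $\{0,2^k\}$ by adding its triangles in decreasing order of length. Each triangle $\{l,c,r\}$ adds one vertex $c$, and no older vertex lies strictly between $l$ and $r$. If $c\notin J$, the full subcomplex does not change. If $c\in J$ and $J$ meets $\{l,r\}$, we attach a cone along a simplex. Otherwise $J\subset(l,r)$, and the subcomplex changes from empty to a point. This proves the claim.

If $\sigma\otimes\tau$ has grade $(a,h)$, then $\sigma$ has a birth of height $h$, and there are $O(\log N)$ choices of $\tau$ with $\max\tau=a$. So $s=O(w\log N)$ for $C$, and all weights are $O(w\log N)$. Discard the cells of degree greater than $i+1$ and apply Theorem~\ref{thm:main}(a).
\end{proof}

\subsection{Rips Bifiltrations}\label{sec:rips}
The Rips complex of a set at scale $r$ consists of its subsets of diameter at most $r$. The \emph{function-Rips} bifiltration \cite{CZ} consists of the Rips complexes of the sublevel sets of a function on $P$; we take the scale as its first coordinate. The \emph{degree-Rips} bifiltration \cite{LWv} has at grade $(j,r)$, for $1\le j\le p$, the Rips complex at scale $r$ of the points having at least $p-j$ other points within distance $r$. In both cases we replace coordinates by their ranks.

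\begin{proof}[Proof of Corollary~\ref{cor:rips}]
The \emph{lune} of an edge $e=\{u,v\}$ is the set of points at distance less than $|e|$ from both $u$ and $v$, where $|e|$ now denotes the length. In a Rips complex, an edge with a vertex in its lune is homologous to a path of two shorter edges. Two edges with empty lunes and a common endpoint form an angle of at least $60^\circ$, so these edges form a graph of bounded degree. Hence a Rips complex on $n$ of our points has $\dim H_0+\dim H_1=O(n)$, as in \cite{Goff}.

We next discard triangles. Partition the lune of each edge $e$ into $O(1)$ parts of diameter less than $|e|$. A \emph{family} consists of the triangles with longest edge $e$ and third vertex in one part. If two triangles of a family lie in $X_z$, then so does the tetrahedron they span, and its other two faces have shorter longest edges. By induction on $|e|$, all boundaries in $X_z$ are therefore generated by any set of its triangles that meets each family present in $X_z$.

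For each minimal grade at which a family is present, retain one birth of one of its triangles present there. This gives a sub-bifiltration with the same $H_0$ and $H_1$. For function-Rips, each family needs one birth, leaving $O(p^2)$ births in all. For degree-Rips, each family needs at most $p$, leaving $O(p^3)$. Direct enumeration finds them in time $O(p^3)$ and $O(p^4)$, respectively.

For function-Rips we have $s\le p$, so Theorem~\ref{thm:main}(a) gives (a). For degree-Rips, only the vertices are born at scale $0$. The only vertices and edges that can be born at the scale of $\{u,v\}$ are those containing $u$ or $v$. So Theorem~\ref{thm:multi} applies with $w=O(p)$, giving (b).

Now let the data be random. The function values are distinct, so $s=1$. One step in height adds at most one vertex, and the relative $H_1$ of this step is the reduced $H_0$ of the link of that vertex. By the five lemma, this is unaffected by discarding triangles. At scale $r$, the link lies in a ball of radius $r$ and its components are more than $r$ apart. Hence $\rho=O(1)$. Each positive scale carries $O(1)$ cells, so those at the scale of $e$ have weight $O(\gamma(e))$, where $\gamma(e)$ is the value of $\gamma_a$ at that scale. Theorem~\ref{thm:main}(b) bounds the expected time by
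\begin{equation}\label{eq:rips}
\Ot\Big(p^\omega+\sum_e\gamma(e)^{\omega-1}\Big).
\end{equation}

By Chernoff and union bounds over a grid of cubes, two facts hold with high probability. For every $n$, the sublevel set with $n$ points is $\delta_n$-dense in $[0,1]^d$, where $\delta_n=O((\log p/n)^{1/d})$. And for every $r$, there are $\Ot(p+p^2r^d)$ edges of length at most $r$.

In a $\delta$-dense set, an edge with empty lune has length at most $2\delta$, since the lune contains the open ball with that edge as diameter. Such edges connect the set and carry all of $H_1$. A cycle of such edges bounds a 2-chain in the cube with edges of length at most $3\delta$, obtained by shrinking the cycle to a point in small steps. Move each vertex of this chain to a nearest point of the set. This shows that the Rips complex is connected and has $H_1=0$ at all scales $r\ge5\delta$.

Thus at scale $r$, a sublevel set either has total homology of dimension at most $1$ in degrees $0$ and $1$, or has $\Ot(r^{-d})$ points. So $\gamma(e)=\Ot(\min(p,|e|^{-d}))$. Grouping the edges according to the least $j\geq0$ with $p|e|^d\le2^j$, the sum in \eqref{eq:rips} is
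\[
\Ot\Big(\sum_{j\ge0}2^jp\,(p/2^j)^{\omega-1}\Big)=\Ot(p^\omega).\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}
Theorem~\ref{thm:main} shows that for sparse input, the superlinear cost of computing a minimal presentation is controlled by the dimension of homology and by coincidences of grades. By Proposition~\ref{prop:lower}, the deterministic time bound is within a factor $\Ot(w^{\omega-2})$ of the worst-case size of the output. We do not know whether this factor can be removed. When the weights are proportional to $N$, we obtain no improvement over $O(N^\omega)$.

Omitting either the lower-degree homology or the term $s$ from the weights would require a new result in sparse linear algebra. To see this, regard a sparse square matrix of corank at most one as a map $C_1\to C_0$. If all cells have one grade, then the homology is small in every degree. If the grades form a chain, with the rows first, then $s=1$ and $H_1$ is small. In both cases a minimal presentation of $H_1$ decides whether the matrix is singular, for which no nearly linear algorithm is known.

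We compute $\beta_2^M$ but not the matrix of second syzygies, and we do not compute representative cycles. We have neither optimized the logarithmic factors nor implemented the algorithm, so its practical value remains to be tested. The bound \eqref{eq:rips} holds for any function with distinct values, but we have evaluated it only for a random function; it would be useful to do so for density estimates. Finally, Proposition~\ref{prop:restrict} depends on $K[y]$ being a principal ideal domain, so our argument does not extend directly to three parameters.

\end{document}
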